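# Superpositions of Travelling Waves for Shallow Water Wave Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all solutions of the shallow water wave (SWW) equation
$$u_{xxxt}+\alpha u_xu_{xt}+\beta u_tu_{xx}-u_{xt}-u_{xx}=0,\qquad \alpha\beta(\alpha+\beta)\ne0,$$
that are sums of $N\ge2$ non-polynomial travelling waves. The number of waves, their complex speeds and their profiles are arbitrary, and functions of $x$ and of $t$ may be added. Clarkson and Mansfield obtained one such superposition, with $N=2$ and $\alpha=\beta$, by the nonclassical method.

We prove that superpositions exist precisely in the two integrable cases $\alpha=\beta$ and $\alpha=2\beta$, and that the speeds always form a regular $N$-gon. There are exactly three families: that of Clarkson and Mansfield; a three-wave family for $\alpha=2\beta$, containing an arbitrary period lattice; and a family associated with discrete groups of motions of the plane, which covers all the remaining values of $N$. The only real, regular superpositions with real speeds are the pairs of cnoidal or solitary waves for $\alpha=\beta$.

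## 1. Introduction

This paper is concerned with sums of travelling waves that solve the shallow water wave (SWW) equation
$$u_{xxxt}+\alpha u_xu_{xt}+\beta u_tu_{xx}-u_{xt}-u_{xx}=0,\tag{1.1}$$
with $\alpha$ and $\beta$ nonzero constants. The case $\alpha=2\beta$ is due to Ablowitz, Kaup, Newell and Segur [1], and the case $\alpha=\beta$ to Hirota and Satsuma [12]. They are the only cases that pass the Painlevé tests [7]. It is convenient to work with
$$E(u)\equiv u_{xxxt}+\alpha u_xu_{xt}+\beta u_tu_{xx}=0.\tag{1.2}$$
If $u$ solves (1.2), then $u(x,f(t))+x/\alpha+t/\beta$ solves (1.1) for any function $f$, and every solution of (1.1) is obtained with $f(t)=t$.

Clarkson and Mansfield [7,8] catalogued the classical symmetry reductions of (1.1), and the nonclassical ones with nonzero time component. Their principal discovery was a nonlinear superposition: when $\alpha=\beta$, a function of $x+f(t)$ and a function of $x-f(t)$ can be added to give a solution. They observed that this decoupling occurs for no other values of the parameters. Their method only detects solutions invariant under a point vector field, and so does not decide whether other superpositions exist.

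Later work known to us constructs particular solutions. Bagchi, Das and Ganguly [4] found single elliptic travelling waves of (1.1). Khare and Sukhatme [13] added translates of a cnoidal wave of the Korteweg–de Vries (KdV) equation, all moving at one speed. Hao and Lou [9] found linear superpositions for the BKP equation. We know of no classification for (1.1) in which the number of waves and their profiles are left free.

By a *superposition of $N$ waves* we mean a function
$$u(x,t)=\sum_{j=1}^Nv_j(x+c_jt)+w(x)+h(t)+P(x,t),\tag{1.3}$$
defined near some point of $\mathbb C^2$. The *speeds* $c_j$ are distinct nonzero complex numbers, $v_j,w,h$ are holomorphic, no $v_j$ is a polynomial, and $P$ is a polynomial. Whenever the physical field $u_x$ is a finite sum of holomorphic travelling waves, $u$ has this form. Smooth real profiles are treated in §6.

For a discrete subgroup $\Lambda\subset\mathbb C$, of rank $0$, $1$ or $2$, let
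$$\zeta(z)=\frac1z+\sum_{a\in\Lambda\setminus\{0\}}\left(\frac1{z-a}+\frac1a+\frac z{a^2}\right),\qquad\wp=-\zeta'.$$
We write $A=12/(\alpha+\beta)$ and $\omega=\exp(2\pi i/N)$. The notation $\alpha=b\beta$ always means that $b=1$ or $b=2$.

**Theorem 1.1.** *Let $\alpha\beta(\alpha+\beta)\neq0$ and $N\ge2$. Up to translations of $x$, $t$ and $u$, and multiplication of $t$ by a nonzero constant, the superpositions of $N$ waves that solve (1.2) are exactly the following.*

**(I)** *$\alpha=\beta$, $N=2$ and $u=v_1(x+t)+v_2(x-t)$, where $V_j=v_j'$ are nonconstant solutions of*
$$V_j''+\beta V_j^2=\lambda z+\mu_j,\qquad j=1,2,\tag{1.4}$$
*with $\lambda,\mu_1,\mu_2$ constants.*

**(II)** *$\alpha=2\beta$, $N=3$, $\Lambda$ is arbitrary and*
$$u=\frac4\beta\sum_{j=1}^3\omega^j\,\zeta(\omega^jx+\omega^{2j}t).\tag{1.5}$$

**(III)** *$\alpha=b\beta$, $N\ne b+1$, $\omega\Lambda=\Lambda$ and*
$$u=A\sum_{j=1}^{N}\zeta(x+\omega^jt)-A\sum_{j=1}^{N-1}\frac{1+(2-b)\omega^j}{(1-\omega^j)^2}\,\zeta\big((1-\omega^j)x\big).\tag{1.6}$$

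In (III) the group $\Lambda=\{0\}$ is allowed for every $N$. Otherwise $\Lambda$ is arbitrary with $N=2$, a square lattice with $N=4$, or a hexagonal lattice with $N=3$ or $6$. Family (I) is that of [7,8]; the two separation constants in (1.4) are equal, although they are printed with opposite signs in [8].

Several ideas used here come from elsewhere. Our conditions on the poles are analogues of the locus equations of Airault, McKean and Moser [2], which Chalykh, Feigin and Veselov [6] developed for arrangements of hyperplanes. The pole configurations of (II) with $\Lambda$ trivial or hexagonal belong to the KdV locus of [2]. The case $\alpha=2\beta$ is related by a Miura map to the sine-Gordon equation, whose elliptic solutions were studied in [3,14], and particular members of (II) and (III) may be recoverable from that theory. Our main contribution is the proof that the list is complete.

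In §2 we verify the three families. In §3 we show that the profiles of any superposition are meromorphic and are determined by their poles up to polynomials. In §4 we study intersections of pole lines, and in §5 we complete the classification. Real solutions are considered in §6, and §7 discusses the results.

## 2. Exact Superpositions for the SWW Equation

Let $z=x+ct-a$ with $c\ne0$, and let $D=\partial_t-c\partial_x$. If $u=v(z)+r(x,t)$ and $V=v'$, then
$$E(u)=c\{V'''+(\alpha+\beta)VV'\}+QV'+RV+E(r),\tag{2.1}$$
where
$$Q=\alpha cr_x+\beta r_t,\qquad R=\alpha r_{xt}+\beta cr_{xx}.$$
For $v=A/z$ this becomes $E(u)=A(2Q-zR)/z^3+E(r)$. Hence, if $r$ is holomorphic, $E(u)$ has no pole on $z=0$ if and only if $Q$, $2Q_x-R$ and $Q_{xx}-R_x$ vanish there. That is, on $z=0$,
$$\alpha cr_x+\beta r_t=0,\tag{2.2a}$$
$$(2\alpha-\beta)cr_{xx}+(2\beta-\alpha)r_{xt}=0,\tag{2.2b}$$
$$(\alpha-\beta)Dr_{xx}=0.\tag{2.2c}$$
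When $\alpha=b\beta$, condition (2.2c) is either trivial or a consequence of (2.2b), and (2.2) reduces to
$$bcr_x+r_t=0,\qquad cr_{xx}+(2-b)r_{xt}=0.\tag{2.3}$$

**Case 2.1: family (I).** For $\alpha=\beta$ the cross terms cancel, and
$$E\big(v_1(x+t)+v_2(x-t)\big)=(V_1''+\beta V_1^2)'-(V_2''+\beta V_2^2)'.$$
This vanishes exactly when (1.4) holds.

**Case 2.2: family (II).** The arguments $y_j=\omega^jx+\omega^{2j}t$ have sum zero. Put $\psi=\sum_j\zeta(y_j)$. By the classical addition theorems [15, Ch. XX],
$$\psi^2=\sum_j\wp(y_j),$$
and $\wp'(y_j)+2\psi\wp(y_j)$ is independent of $j$. These identities extend to groups of lower rank by taking limits. Since $\sum_j\omega^{2j}=0$, we obtain
$$u_t=-A\psi^2,\qquad \psi_{xx}=-\sum_j\omega^{2j}\wp'(y_j)=2\psi\sum_j\omega^{2j}\wp(y_j)=-\tfrac12\beta u_x\psi.$$
Therefore $E(u)=-A\{(\psi^2)_{xxx}+2\beta u_x(\psi^2)_x+\beta u_{xx}\psi^2\}=0$.

**Case 2.3: family (III).** The function $u$ is invariant under $t\to\omega t$, and $u_x,u_t$ are invariant under $t\to t+a$ for $a\in\Lambda$. So among the moving pole lines it suffices to examine $x+t=0$.

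Write $u=A/(x+t)+r$. Let $\theta$ run over the $N$th roots of unity other than $1$, and put $z_\theta=(1-\theta)x$. Since $\zeta(z)=1/z+O(z^3)$, on $x+t=0$ we find
$$r_{xx}=(2-b)A\sum_\theta\theta\wp'(z_\theta),\qquad r_{xt}=-A\sum_\theta\theta\wp'(z_\theta),$$
$$br_x+r_t=A\sum_\theta\frac{\theta(1+\theta)}{1-\theta}\,\wp(z_\theta).$$
Because $\theta\Lambda=\Lambda$, we have $\wp(z_{1/\theta})=\theta^2\wp(z_\theta)$. The last summand therefore changes sign under $\theta\to1/\theta$, and (2.3) holds.

It follows that, for generic $x$, $E(u)$ is an entire function of $t$. If $\Lambda=\{0\}$ it tends to zero as $t\to\infty$, and so vanishes. If $\Lambda$ has rank two it is elliptic, hence independent of $t$, and it vanishes because $E(u)(x,t)=\omega E(u)(x,\omega t)$. Rank one occurs only for $N=2$ and is a limit of rank two.

## 3. Analytic Properties of the Wave Profiles

In §§3–5, $u$ is a solution of (1.2) of the form (1.3), holomorphic at the origin, with $N\ge2$. We suppose that it does not belong to family (I). Set
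$$\ell_j=x+c_jt,\quad F_j=V_j=v_j'\quad(1\le j\le N),$$
$$\ell_0=x,\quad F_0=W=w',\qquad \ell_\infty=t,\quad F_\infty=H=h'.$$

**Lemma 3.1.** *If $\sum_ig_i(\ell_i)$ is a polynomial in $x$ and $t$, then every $g_i$ is a polynomial.*

*Proof.* To isolate $g_i$, apply the product of the constant vector fields that annihilate the other linear forms. ∎

In particular, none of $u_t$, $u_{xt}$, $u_{xx}$ vanishes identically.

### 3.1 Algebraic Relations

Let $K_j$ be the field generated over $\mathbb C$ by $x$, $t$ and the functions $F_i^{(k)}(\ell_i)$ with $i\ne j$ and $k\ge0$. It is closed under $\partial_x$ and $\partial_t$.

**Lemma 3.2.** *Each $V_j(\ell_j)$ is algebraic of degree at most two over $K_j$. Moreover $W\in K_0$ and $H\in K_\infty$.*

*Proof.* Use (2.1) with $v=v_j$ and $c=c_j$, so that $Q,R,E(r)\in K_j$. Applying $D$ gives
$$(DQ)V'+(DR)V+DE(r)=0.\tag{3.1}$$

Suppose that $DQ\equiv DR\equiv0$. Lemma 3.1 gives $\alpha c_j+\beta c_i=\alpha c_i+\beta c_j=0$ for every other speed $c_i$. As $\alpha+\beta\ne0$, this forces $c_i=-c_j$, $\alpha=\beta$ and $N=2$. After scaling $t$ so that $c_j=1$, we have $0=DQ=\beta(u_{tt}-u_{xx})$. Then $u$ belongs to (I) by Case 2.1, which we have excluded.

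Thus (3.1) is nontrivial. If $DQ\equiv0$, it gives $V\in K_j$. Otherwise $V'=k_1V+k_0$ with $k_0,k_1\in K_j$. If $k_1\not\equiv0$, then (2.1) becomes a quadratic equation for $V$ with leading coefficient $c(\alpha+\beta)k_1$. If $k_1\equiv0$, then $V'\in K_j$, and (2.1) is linear in $V$ with coefficient $c(\alpha+\beta)V'+R$. This coefficient is nonzero by Lemma 3.1.

Next, $H$ enters (1.2) only through $\beta Hu_{xx}$, so $H\in K_\infty$.

Finally, put $p=u_t\in K_0$. Equation (1.2) shows that $\beta W'+\alpha(p_x/p)W\in K_0$. Differentiating in $t$ gives $W\in K_0$, unless $(p_x/p)_t\equiv0$. In that event $p=a(x)g(t)$ locally, and the dependence of (1.2) on $t$ forces $\alpha a'^2+\beta aa''=0$. Since $u_{xt}\not\equiv0$, the function $a'$ is a nonzero multiple of a power of $x-x_1$, for some constant $x_1$.

For large $m$, the operator $\partial_t^m\prod_j(\partial_t-c_j\partial_x)$ annihilates $u_{xt}=a'(x)g(t)$. Comparing powers of $x-x_1$ gives $g^{(m+N)}=0$. Hence $\partial_t^{m+N}u_{xt}=0$, contrary to Lemma 3.1. ∎

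Clearing denominators, we fix for each $j$ a nontrivial *relation* for $F_j$. Its coefficients are polynomials in $x$, $t$ and the derivatives of the other $F_i(\ell_i)$.

### 3.2 Meromorphic Continuation

**Lemma 3.3.** *All the $F_j$ extend meromorphically to $\mathbb C$. The principal part of $V_j$ at any pole $a$ is $-A/(z-a)^2$.*

*Proof.* Let $\rho_i\le\infty$ be the radius of the largest disc about $0$ in which $F_i$ is meromorphic, and suppose that some $\rho_i$ is finite. At a generic point $e\in\mathbb C^2$, the maximum of $|\ell_i(e)|/\rho_i$ is positive and is attained at just one index $j$.

Let $|z_*|=\rho_j$. Multiplying $e$ by a scalar, we may take $\ell_j(e)=z_*$, and then $|\ell_i(e)|<\rho_i$ for $i\ne j$. Moving $e$ slightly along the line $\ell_j=z_*$, we may also assume that all the other $F_i(\ell_i)$ are holomorphic at $e$. Restrict the relation for $F_j$ to a generic nearby line transversal to $\ell_j=z_*$. This gives a nontrivial polynomial equation for $F_j$ whose coefficients are holomorphic at $z_*$.

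For $j=0,\infty$ the equation is linear, so $F_j$ is meromorphic at $z_*$. Otherwise $V=V_j$ is a convergent Laurent series in $z^{1/2}$, where $z=\ell_j-z_*$. By (2.1),
$$V'''+(\alpha+\beta)VV'+q_1V'+q_2V+q_3=0,$$
with $q_1,q_2,q_3$ holomorphic at $z=0$. The lowest-order terms show that either $V$ is bounded or $V\sim-A/z^2$.

Suppose that $kz^\kappa$, with $k\neq0$, is the first term of $V$ with non-integer exponent. In the two cases the coefficient of $z^{\kappa-3}$ in the equation is, respectively,
$$\kappa(\kappa-1)(\kappa-2)k\qquad\text{or}\qquad(\kappa+3)(\kappa-2)(\kappa-4)k.$$
Neither vanishes, so there is no such term. The second expression, with $\kappa=-1$, also excludes a term in $1/z$.

Thus $F_j$ continues meromorphically across every point of $|z|=\rho_j$, which is a contradiction. The same local calculation applies at any pole of $V_j$. ∎

### 3.3 Order of Growth

**Lemma 3.4.** *All the $F_j$ have finite order.*

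*Proof.* Let $T$ be the Nevanlinna characteristic and $T_i(s)=T(s,F_i)+\log s$. We use two standard facts [10]. First, the characteristic of a root of a polynomial equation is bounded by a multiple of the sum of those of its coefficients, plus a constant. Second, $T(s,F_i^{(k)})=O(T_i(s/\theta))$ as $s\to\infty$, for any fixed $0<\theta<1$.

Choose more than $\binom{N+2}2$ generic points $e_m\in\mathbb C^2$. No relation then has a leading coefficient vanishing identically on a line $\mathbb Ce_m$. Also, for each pair $i\ne k$, the numbers $|\ell_i(e_m)/\ell_k(e_m)|$ are finite, nonzero and distinct. Take $\theta<1$ so close to $1$ that, for each pair, no two of these numbers have ratio in $[\theta^4,\theta^{-4}]$. Restricting the relations to the lines $\mathbb Ce_m$ gives a constant $C>1$ such that
$$T_j\big(s|\ell_j(e_m)|\big)\le C\max_{i\ne j}T_i\big(s|\ell_i(e_m)|/\theta\big)\tag{3.2}$$
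for all $j$ and $m$ and all large $s$.

For large $L$, define $\rho_i(L)$ by $T_i(\rho_i(L))=L$. For each pair $i\neq k$, the ratio of $|\ell_i(e_m)|/\rho_i(L)$ to $|\ell_k(e_m)|/\rho_k(L)$ lies in $[\theta^2,\theta^{-2}]$ for at most one $m$. Hence there are $m$ and $j$ with
$$\frac{|\ell_i(e_m)|}{\rho_i(L)}\le\theta^2\,\frac{|\ell_j(e_m)|}{\rho_j(L)}\qquad\text{for all }i\ne j.$$
Put $s=\rho_j(L)/|\ell_j(e_m)|$ in (3.2). For some $i$ we obtain
$$\rho_i(L/C)\le s|\ell_i(e_m)|/\theta\le\min\Big\{\theta\rho_i(L),\ C'\min_k\rho_k(L)\Big\},$$
with $C'$ independent of $L$. Therefore $\Phi(L)=\sum_k1/\rho_k(L)$ satisfies
$$\Phi(L/C)-\Phi(L)\ge\frac{1-\theta}{C'\min_k\rho_k(L)}\ge\frac{1-\theta}{C'(N+2)}\,\Phi(L).$$
Iteration gives $\Phi(L)=O(L^{-\kappa})$ for some $\kappa>0$. Hence $T_k(s)=O(s^{1/\kappa})$ for every $k$. ∎

### 3.4 The Entire Part of a Profile

Let $\Pi_j$ be an entire function of finite order whose zeros are simple and are exactly the poles of $V_j$. Any two choices differ by the exponential of a polynomial. Put $S_j=A(\log\Pi_j)''$.

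**Lemma 3.5.** *The entire function $g_j=V_j-S_j$ is a polynomial. In particular, every $V_j$ has a pole.*

*Proof.* We use a rescaling form of the Wiman–Valiron method (cf. [5,11]).

Choose $\sigma$ with $\sum|a|^{-\sigma}<\infty$, where $a$ runs over the poles of the $V_j$. Estimating the partial fraction series term by term shows that each derivative of $S_j$ grows at most polynomially outside the discs $|z-a|<|a|^{-\sigma}$. So each $S_j^{(k)}(c_jt)$ is polynomially bounded for $|t|$ outside a set $\mathcal E$ of finite measure.

Eliminating $u_t$ between (1.2) and its $x$-derivative gives, for $U=u_x$,
$$\mathcal C(U)\equiv(\alpha+\beta)U_tU_x^2+\alpha U(U_xU_{xt}-U_tU_{xx})=U_{xx}U_{xxt}-U_xU_{xxxt}.\tag{3.3}$$

Suppose that some $g_j$ is transcendental. The function
$$\varphi(s)=\log\max_j\max_{|t|=e^s}|g_j(c_jt)|$$
is convex, and $\varphi(s)/s\to\infty$. Its right derivative $\nu(s)$ increases to infinity, and is $O(e^{\kappa s})$ for some $\kappa$ because the $g_j$ have finite order.

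Put $\varepsilon_n=\nu(n-1)^{-1/2}$. The variation of $1/\nu$ on $[n-1,\infty)$ is $\varepsilon_n^2$. By the Hardy–Littlewood maximal inequality, all $s\in[n,n+1]$ outside a set of measure $O(\varepsilon_n)$ satisfy
$$|1/\nu(s+y)-1/\nu(s)|\le\varepsilon_n|y|\qquad(|y|\le1).$$
For large $n$, choose such an $s_n$ with $e^{s_n}\notin\mathcal E$, and write $\nu_n=\nu(s_n)$ and $M_n=e^{\varphi(s_n)}$. Then $\nu(s_n+y/\nu_n)/\nu_n\to1$, and so
$$\varphi(s_n+y/\nu_n)-\varphi(s_n)\to y,$$
locally uniformly for real $y$.

Choose $t_n$ with $|t_n|=e^{s_n}$ and $\max_j|g_j(c_jt_n)|=M_n$. Along a subsequence, the functions $M_n^{-1}g_j\big(c_jt_n(1+z/\nu_n)\big)$ converge to entire functions bounded by $|e^z|$. By Liouville's theorem the limits are $a_je^z$, and $\max_j|a_j|=1$.

Now consider the Taylor coefficients at $\xi=\eta=0$ of
$$M_n^{-1}\,U\big(t_n\xi/\nu_n,\ t_n(1+\eta/\nu_n)\big).$$
The contributions of $S_j$ and $P$ tend to zero, since $M_n$ exceeds every power of $|t_n|$. So do those of $W$, whose derivatives are evaluated at the fixed point $x=0$. Hence the coefficients converge to those of
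$$\widetilde U=e^\eta\sum_ja_je^{\xi/c_j}.$$
In the new variables the right side of (3.3) acquires the factor $\nu_n^2/(t_n^2M_n)$, which tends to zero. Thus $\mathcal C(\widetilde U)=0$, with derivatives taken in $\xi$ and $\eta$.

Among the indices with $a_j\ne0$, choose one with $|1/c_j|$ greatest. The coefficient of $e^{3\eta+3\xi/c_j}$ in $\mathcal C(\widetilde U)$ is $(\alpha+\beta)a_j^3/c_j^2\ne0$, which is a contradiction. ∎

## 4. Intersections of Pole Lines

A *pole line* is a line $\ell_j=a$, where $a$ is a pole of $V_j$. By Lemma 3.3, conditions (2.2) hold at the generic points of every pole line.

**Lemma 4.1.** *Suppose that exactly $n\ge1$ pole lines pass through $(x_0,t_0)$. If $n\ge2$, then $\alpha=b\beta$, and the speeds of these lines are the $n$ roots of an equation $c^n=\mathrm{const}$. If $\alpha=b\beta$, then for every $n\ge1$ the principal part of $W$ at $x_0$ is $-A\gamma_n/(x-x_0)^2$, where*
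$$\gamma_n=\frac{(n-1)(n-b-1)}{2b+4}.\tag{4.1}$$

*Proof.* Translate the point to the origin, and label the speeds of the lines $c_1,\dots,c_n$.

On one of these lines use (2.2b) if $2\alpha\ne\beta$, and (2.2c) otherwise. This shows that the principal part of $W$ is a multiple of $x^{-2}$. Then (2.2a) shows that the principal part of $H$ is a multiple of $t^{-2}$. Hence $u$ differs by a holomorphic function from
$$u_0=A\Big(\sum_{i=1}^n\frac1{x+c_it}+\frac\gamma x+\frac\delta t\Big),$$
for some constants $\gamma$ and $\delta$. The terms of degree $-5$ in (1.2) give $E(u_0)=0$.

Expand $u_0-A\delta/t$ in powers of $t$, and let its first nonzero term be a multiple of $t^mx^{-m-1}$. If $\delta\ne0$, then $\beta u_{0,t}u_{0,xx}$ is of exact order $t^{m-2}$ as $t\to0$, while the other terms of $E(u_0)$ are $O(t^{m-1})$. Therefore $\delta=0$.

For fixed $j$ put $\sigma_k=\sum_{i\ne j}c_j^k/(c_i-c_j)^k$. Conditions (2.2) for $u_0$ on the $j$th line read
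$$\alpha(\sigma_2+\gamma)+\beta(\sigma_1+\sigma_2)=0,\tag{4.2a}$$
$$(2\alpha-\beta)(\sigma_3-\gamma)+(2\beta-\alpha)(\sigma_2+\sigma_3)=0,\tag{4.2b}$$
$$(\alpha-\beta)(\sigma_3-\gamma)=0.\tag{4.2c}$$
We show next that $\sigma_1$ is independent of $j$.

**Case 4.1: $\alpha\ne\beta$ and $\alpha\ne2\beta$.** Equations (4.2) give $\sigma_1=-\sigma_2=\sigma_3=\gamma$.

**Case 4.2: $\alpha=b\beta$.** Put $p=u_{0,t}$, $U=u_{0,x}$ and $\Theta=\log p$. The equation $E(u_0)=0$ has the first integral $p_{xx}+\beta Up$ if $b=1$, and $pp_{xx}-\frac12p_x^2+\beta Up^2$ if $b=2$. This integral vanishes as $x\to\infty$, so
$$\Theta_{xx}+\Theta_x^2/b+\beta U=0.$$
Differentiating in $t$, and using $U_t=p_x$ and $(b+1)(b+2)=6b$, we get
$$\partial_x\big\{p^{2/b}(\Theta_{xt}+2p/A)\big\}=0.$$
Letting $x\to\infty$ again yields the Liouville equation $\Theta_{xt}=-2p/A$.

Now $p$ is a homogeneous rational function. A zero of $p$ along $x+ct=0$, with $c\neq0$, would be a pole of $\Theta_{xt}$, which is impossible. Hence
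$$p=\mathrm{const}\cdot x^kt^{k'}\prod_i(x+c_it)^{-2}$$
for some integers $k$ and $k'$. The residue of $p=-A\sum_ic_i(x+c_it)^{-2}$ at $x=-c_jt$ is zero, and this gives $\sigma_1=-k/2$.

In both cases, let $\Pi(z)=\prod_i(z-c_i)$. The polynomial $z\Pi''+2\sigma_1\Pi'$ has degree less than $n$ and vanishes at every $c_j$, so it is zero. Thus $\Pi'$ is a monomial and $\Pi=z^n-\mathrm{const}$.

The numbers $c_j/(c_i-c_j)$, $i\ne j$, are then the roots of $(1+y)^n=y^n$. Consequently
$$\sigma_1=-\tfrac12(n-1),\qquad\sigma_2=-\tfrac1{12}(n-1)(n-5).$$
In Case 4.1 we need $0=\sigma_1+\sigma_2=-\frac1{12}(n^2-1)$, so $n=1$. In Case 4.2, equation (4.2a) gives $\gamma=\gamma_n$. ∎

## 5. Classification of Superpositions

Every wave has a pole line by Lemma 3.5, and pole lines of different waves meet. Lemma 4.1 therefore gives $\alpha=b\beta$.

Scale $t$ so that one speed is $1$, and write $\langle c\rangle$ for the multiplicative group generated by $c$. By Lemma 4.1, for any two speeds $c$ and $c'$, the group $\langle c'/c\rangle$ is finite and every element of $c\langle c'/c\rangle$ is a speed. In particular, the set of speeds contains $\langle c\rangle$ whenever it contains $c$. If $c$ and $c'$ have coprime orders, it also contains $c\langle c'/c\rangle=\langle c\rangle\langle c'\rangle$.

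For each prime, take a speed whose order is the highest occurring power of that prime. These speeds generate a cyclic group that consists of speeds and contains every speed. Hence we may take $c_j=\omega^j$, with these indices read modulo $N$.

By Lemma 4.1, a point on pole lines of two consecutive waves lies on $N$ pole lines; we call it an *$N$-fold point*. Translate one such point to the origin. The set $\Lambda_j$ of poles of $V_j$ then contains $0$ for every $j$.

We need one further lemma.

**Lemma 5.1.** *Let $\alpha=b\beta$. Suppose that a solution of (1.2) is the sum of a polynomial $d$, a multiple of $1/x$, and a nonzero finite number of distinct terms $A/(\ell_j-a)$. Then $\deg d\le1$.*

*Proof.* Suppose that the leading form $q$ of $d$ has degree $m\ge2$. The terms of degree $2m-3$ at infinity in (1.2) give $bq_xq_{xt}+q_tq_{xx}=0$. Thus the polynomial $q_xq_t^b$ is independent of $x$, and so $q$ is a multiple of $x^m$ or of $t^m$. In either case $bc_jr_x+r_t$ grows like $t^{m-1}$ along a pole line, contrary to (2.3). ∎

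**Case 5.1: $N=b+1$, $b=1$.** The speeds are $\pm1$. On a pole line of one wave, the other wave cancels from both conditions (2.3). The second condition shows that $w$ is a polynomial, and the first then shows that $h$ is a polynomial. We absorb both into $P$.

Differentiating the first condition along the line gives $P_{tt}=P_{xx}$ there. If there are infinitely many pole lines, this holds identically. If there are finitely many, then $V_1$ and $V_2$ are rational by Lemma 3.5, and Lemma 5.1 shows that $u$ is a linear function plus terms $A/(x\pm t-a)$. Either way $u_{tt}=u_{xx}$, so $u$ belongs to (I).

**Case 5.2: $N=b+1$, $b=2$.** Every intersection of pole lines is threefold. Three lines $\ell_j=a_j$ are concurrent exactly when $\sum_j\omega^ja_j=0$. So the sets $B_j=\omega^j\Lambda_j$ satisfy
$$-B_i-B_j\subset B_k\qquad\text{whenever }\{i,j,k\}=\{1,2,3\}.$$
Since each contains $0$, we have $B_i=-B_k$ for all $i\ne k$. Hence the three sets coincide with a single discrete group $\Lambda$. The pole lines of $u$ are therefore those of (1.5).

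**Case 5.3: $N\ne b+1$.** By (4.1), $\gamma_n=\gamma_N$ only for $n=N$.

Let $(x_0,t_0)$ be an $N$-fold point. Each pole line $\ell_j=a$ has a point with $x=x_0$. The principal part of $W$ at $x_0$ does not depend on which line is used to compute it, so this point is also $N$-fold. At this point $\ell_{j+1}=\omega a+(1-\omega)x_0$, whence
$$\omega\Lambda_j+(1-\omega)x_0\subset\Lambda_{j+1}.\tag{5.1}$$
Taking $x_0=0$ and going round the cycle of indices gives $\omega\Lambda_j=\Lambda_{j+1}$.

Pole lines $\ell_1=a'$ and $\ell_2=a''$ meet at an $N$-fold point with $(1-\omega)x_0=a''-\omega a'$. So (5.1) gives
$$\Lambda_{j+1}+\Lambda_2-\Lambda_2\subset\Lambda_{j+1}\qquad\text{for every }j.$$
Thus $\Lambda=\Lambda_2$ is a discrete group contained in every $\Lambda_j$. In particular $\Lambda\subset\omega\Lambda$, and so $\Lambda_j=\Lambda=\omega\Lambda$ for all $j$. The pole lines of $u$ are therefore the moving pole lines of (1.6).

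It remains to identify $u$ in Cases 5.2 and 5.3. Let $u_*$ be the solution (1.5) or (1.6), respectively, with the group $\Lambda$ just found. In Lemma 3.5 we may take for $\Pi_j$ the Weierstrass $\sigma$-function of $\Lambda_j$. This shows that $d=u-u_*$ is a polynomial plus a function of $x$ and a function of $t$.

Both $u$ and $u_*$ satisfy the linear conditions (2.3), and hence so does $d$. The second condition shows that the function of $x$ is a polynomial, and the first then shows the same for the function of $t$. Thus $d$ is a polynomial, and
$$bc_jd_x+d_t=0\quad\text{on each pole line of the $j$th wave}.\tag{5.2}$$
If $\Lambda\ne\{0\}$, there are infinitely many such lines, so (5.2) holds identically. If $\Lambda=\{0\}$, then $\deg d\le1$ by Lemma 5.1, and again (5.2) holds identically. Using two different speeds, we conclude that $d$ is constant. Together with §2, this proves Theorem 1.1. ∎

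## 6. Real Superpositions

Let $\alpha$, $\beta$ and the speeds be real. If the functions in (1.3) are only assumed to be $C^\infty$, they are nevertheless analytic near any point $(x_0,t_0)$ where $u_tu_{xx}\ne0$. So Theorem 1.1 applies there.

To see this, note that on $x=x_0$ equation (1.2) expresses $H$ rationally in terms of $t$ and $V_j^{(i)}(x_0+c_jt)$ with $i\le3$. Substitute this into $\partial_x^kE(u)=0$ at $x=x_0$, and differentiate $N-k$ times in $t$, for $k=1,\dots,N$. The results express
$$\sum_jc_j^{N-k+1}V_j^{(N+3)}(x_0+c_jt)$$
analytically in terms of $t$ and lower derivatives of the $V_j$. The coefficient matrix is a nonsingular Vandermonde matrix, so the $V_j$ satisfy an analytic system of ordinary differential equations. Hence the $V_j$ and $H$ are analytic. So is $W$, which satisfies a linear equation with analytic coefficients and leading coefficient $\beta u_t$.

**Corollary 6.1.** *Let $\alpha,\beta$ be real with $\alpha\beta(\alpha+\beta)\ne0$, and let $u$ be a superposition of $N\ge2$ waves with real speeds that solves (1.2). Then $N=2$ and the speeds are opposite. If $u$ is real-valued and analytic on $\mathbb R^2$, then $\alpha=\beta$, and $u$ belongs to (I) with $\lambda=0$ and each $V_j$ a cnoidal or solitary wave.*

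*Proof.* A regular $N$-gon centred at $0$ has real vertices only for $N=2$. Apart from (I), the only possibility is (III) with $b=2$. After a real scaling of $t$, this gives
$$u_x=-\frac4\beta\Big\{\wp(x+t+a_1)+\wp(x-t+a_2)-\tfrac12\wp(2x+a_1+a_2)\Big\},\tag{6.1}$$
with $a_1,a_2\in\mathbb C$.

If (6.1) is real, each of its three families of pole lines is invariant under complex conjugation. Hence $\overline\Lambda=\Lambda$ and $2i\,\mathrm{Im}\,a_j\in\Lambda$. Consequently $\mathrm{Im}\,\Lambda=\kappa\mathbb Z$ for some $\kappa\ge0$, and $2\,\mathrm{Im}\,a_j\in\kappa\mathbb Z$. At least one of $\mathrm{Im}\,a_1$, $\mathrm{Im}\,a_2$ and $\mathrm{Im}(a_1+a_2)$ therefore lies in $\kappa\mathbb Z$. The corresponding term of (6.1) has a real pole, so $u$ is not regular.

In (I) the profiles $\frac12(u_x\pm u_t)$ are real. If $\lambda\ne0$, then $y=-\beta V_1$ satisfies $y''\ge y^2+1$ on a half-line, and so blows up at a finite point. Thus $\lambda=0$. The nonconstant real solutions of $V''+\beta V^2=\mu$ without real poles are the cnoidal and solitary waves. ∎

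## 7. Discussion

We have found all superpositions of travelling waves for the SWW equation with $\alpha+\beta\neq0$. The existence of even one local superposition singles out the two integrable cases, and no hypothesis on singularities, growth or symmetry is needed for this conclusion. Replacing $t$ by $f(t)$ and adding $x/\alpha+t/\beta$ turns each of (I)–(III) into a family of solutions of (1.1) containing an arbitrary function.

The observation in [8] that waves decouple only for $\alpha=\beta$ holds in full generality for real regular waves with real speeds, by Corollary 6.1. It fails once poles or complex speeds are admitted. Each integrable case then has one exceptional family, with $N=b+1$, the value at which the coefficient (4.1) of the stationary pole vanishes. For $\alpha=\beta$ this is the family of Clarkson and Mansfield, and for $\alpha=2\beta$ it is the three-wave family (1.5).

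The hypothesis $\alpha+\beta\ne0$ cannot be dropped from Theorem 1.1. When $\alpha+\beta=0$,
$$u=e^{kx}G(t)-k^2x/\alpha$$
solves (1.2) for every function $G$. The choice $G=\sum_je^{kc_jt}$, with $k\neq0$, gives any number of exponential waves with arbitrary speeds. We have not classified the superpositions in that case. Nor have we treated sums $\sum_jv_j(x+f_j(t))$ with unrelated phases $f_j$, for which the pole lines become curves and the arguments of §§3 and 5 do not apply.
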